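# A short proof of global well-posedness for the periodic quartic and quintic gKdV equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Wu proved that the defocusing generalized KdV equation on the circle is globally well-posed in $H^s$ for $s\ge 1/2$ in the quartic case and for $s>5/9$ in the quintic case. We give a short, elementary proof of the full theorem. One algebraic identity replaces the resonant decomposition, and one counting inequality estimates all the error terms. The a priori estimate uses no Bourgain spaces, gauge transformation or rescaling.

## 1. Introduction

We consider real solutions on the circle $\mathbb T$ of
$$
u_t+u_{xxx}=(u^{k+1})_x,\qquad u(0)=u_0,\qquad k\in\{3,4\}. \tag{1}
$$

**Theorem** (Bao–Wu [1]). *Problem (1) is globally well-posed in $H^s(\mathbb T)$ if $k=3$ and $s\ge\frac12$, or if $k=4$ and $s>\frac59$.*

### Previous results

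Following Bourgain [2], Staffilani [12] proved global well-posedness for $s\ge1$. Colliander, Keel, Staffilani, Takaoka and Tao [4] proved local well-posedness for $s\ge\frac12$. Their $I$-method gave global well-posedness for $k=3$, $s>\frac56$, and they indicated the range $s>\frac67$ for $k=4$. To my knowledge, the ranges of [1] are still the best known, and [1] contains the only previous proof.

The main obstacle is that the usual correction term [3] for the modified energy has a singular multiplier when $k\ge3$ (see [5]). Following [9], Bao and Wu restrict the correction to a union of four non-resonant regions and bound the multipliers region by region. They then estimate the errors through a second case analysis, in gauged Bourgain spaces on a large torus.

### What is new

The contribution of this paper is the proof, which has two ingredients.

1. **An explicit smooth modified energy** (Section 2). For a rational multiplier, an identity between symmetric polynomials divides by the resonance function with an explicit remainder. No resonant sets are needed.
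2. **One estimate for all errors** (Sections 3 and 4). On short time intervals, one integration by parts reduces both error terms, for both values of $k$, to the same inequality for sequences. That inequality has two cases and rests on a classical lattice point argument.

Several ideas are borrowed. Almost conserved energies with corrections come from [3, 4]. Resolvent weights are familiar from the integrable case [7]. Frequency-dependent time intervals come from [8], and were used for periodic gKdV in [10]. The reduction to counting by Cauchy–Schwarz and the reflection trick are standard [2, 14]. The parity observation in Lemma 5, and the grouping into a separated pair and a triple, appear in [1]. No result of [1] is used.

### The local theory

Apart from textbook Fourier analysis, we quote only the local theory. See [4, Theorems 2 and 3, Remarks 10.1 and 11.1], and [11, Theorem 1] for the last sentence.

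> **(L)** Let $s\ge\frac12$ and $R>0$. There is $\tau>0$ such that every $u_0$ with $\|u_0\|_{H^s}\le R$ has a solution in $C([-\tau,\tau];H^s)$. It is unique in the class used in [4] and depends continuously on $u_0$. For $s\ge1$, the lifespan is bounded below in terms of $\|u_0\|_{H^1}$.

The mass $\int u^2$ and the energy $\int\frac12u_x^2+\frac1{k+2}u^{k+2}$ are conserved, and together they control the $H^1$ norm. So (L) gives the theorem for $s\ge1$, and smooth data have global smooth solutions.

From now on, $s<1$ is in the range of the theorem. We prove an a priori $H^s$ bound for smooth solutions, and return to (L) only in the last paragraph of the proof.

### Notation

The period is immaterial by scaling. We take $\mathbb T=\mathbb R/2\pi\mathbb Z$ with normalized measure, so (1) reads
$$
\partial_t\hat u(\xi)=i\xi^3\hat u(\xi)+i\xi\,\widehat{u^{k+1}}(\xi),\qquad \xi\in\mathbb Z. \tag{2}
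$$
Put $n=k+2$. The letters $L,M,N$ denote numbers in $\{1,2,4,\dots\}$. Let $S_1=\{0\}$ and $S_L=\{\xi\in\mathbb Z: L/2\le|\xi|<L\}$ for $L\ge2$. Set
$$
\theta(t)=\min(1,|t|),\qquad Q_N(u)=\sum_\xi\min(\xi^2,N^2)\,|\hat u(\xi)|^2 .
$$
For a function $a$ on $\mathbb R^d$, write
$$
\Lambda_d(a)=\sum_{\xi_1+\dots+\xi_d=0}a(\xi_1/N,\dots,\xi_d/N)\prod_{j=1}^d\hat u(\xi_j).
$$
We call $z\in\mathbb R^d$ *ordered* if $\sum z_j=0$ and $|z_1|\ge\dots\ge|z_d|$. In that case $|z_2|\ge|z_1|/(d-1)$, and we write $\theta_j=\theta(z_j)$.

## 2. The modified energy

Let $e_l$ be the elementary symmetric polynomials of $z\in\mathbb R^n$, with $e_6=0$ when $n=5$. Define
$$
m_0(t)=\frac1{1+t^2},\qquad
\sigma_0(z)=\frac{1-\frac13e_2-\frac13e_4+e_6}{\prod_j(1+z_j^2)},\qquad
\rho(z)=\frac{5-3e_2+e_4+e_6}{\prod_j(1+z_j^2)} .
$$

**Lemma 1.** *If $\sum z_j=0$, then*
$$
\sigma_0(z)\sum_j z_j^3-\sum_jz_j^3m_0(z_j)=e_5(z)\rho(z).
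$$

*Proof.* Write $P(t)=\prod_j(1+itz_j)=U(t)+iV(t)$. Since $e_1=0$,
$$
U=1-e_2t^2+e_4t^4-e_6t^6,\qquad V=-e_3t^3+e_5t^5 .
$$
Evaluating at $t=1$ gives
$$
\sum_j\frac{z_j^3}{1+z_j^2}=-\sum_j\frac{z_j}{1+z_j^2}=-\operatorname{Im}\frac{P'}{P}
=\frac{U'V-UV'}{|P|^2}=\frac{e_3(3U-U')-e_5(5U-U')}{|P|^2}.
$$
The last expression is $3e_3\sigma_0-e_5\rho$, and $3e_3=\sum z_j^3$. ∎

To make the errors smaller at low frequencies, we combine two scales, as in Richardson extrapolation:
$$
m(t)=\frac{4m_0(t/2)-m_0(t)}3,\qquad \sigma(z)=\frac{4\sigma_0(z/2)-\sigma_0(z)}3 .
$$
The modified energy is
$$
E_N(u)=\frac12\sum_\xi\xi^2m(\xi/N)|\hat u(\xi)|^2+\frac1n\Lambda_n(\sigma).
$$

Note that $m_0\le m\le5m_0$. The functions $\sigma_0,\sigma,\rho$ are real, smooth, symmetric, and even under $z\mapsto-z$. In particular $E_N$ is real. Their numerators have degree at most one in each variable (for $\sigma$, term by term), and the quadratic Taylor terms cancel in $\sigma$. Hence
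$$
|\sigma(z)|+|\rho(z)|\lesssim\kappa(z):=\prod_j(1+|z_j|)^{-1},\qquad \sigma(z)=1+O(|z|^4). \tag{3}
$$

**Lemma 2.** *For smooth solutions of (1),*
$$
\frac d{dt}E_N(u)=iN^3\Lambda_{k+2}(\mu)+iN\Lambda_{2k+2}(\nu), \tag{4}
$$
*where $\mu$ and $\nu$ are symmetric and satisfy, at ordered points,*
$$
|\mu|\lesssim\theta_1^4\,\theta_3\theta_4\theta_5,\qquad |\nu|\lesssim\theta_1^4\,\theta_3 . \tag{5}
$$

*Proof.* Differentiating with (2) and symmetrizing gives (4), where
$$
n\mu=\sigma(z)\sum_j z_j^3-\sum_j z_j^3m(z_j)
$$
and $\nu$ is the symmetrization of $y\,\sigma(z_1,\dots,z_{n-1},y)$, with $y=z_n+\dots+z_{2n-2}$.

Lemma 1, applied at $z$ and at $z/2$, gives
$$
3n\mu=e_5(z)\big(\rho(z/2)-\rho(z)\big).
$$
By evenness and (3), the bracket is $O(\theta_1^2\kappa)$. Also $|e_5|\kappa\lesssim\theta_1\theta_2\theta_3\theta_4\theta_5$. This proves the bound for $\mu$.

By (3), $\nu$ is bounded, which suffices if $|z_3|\ge1$. The symmetrization of $y$ vanishes on the hyperplane $\sum z_j=0$. We may therefore take $\nu$ to be the symmetrization of
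$$
y\,\big(\sigma(z_1,\dots,z_{n-1},y)-1\big).
$$
This function vanishes to fifth order at the origin. Its gradient is bounded, because $y\sigma$ is a linear combination of products of bounded rational functions of the single variables $z_1,\dots,z_{n-1},y$. Hence $|\nabla\nu(z)|\lesssim\theta(|z|)^4$.

Since $\nu$ is odd and symmetric, it vanishes at $(z_1,-z_1,0,\dots,0)$. An ordered $z$ lies within $O(|z_3|)$ of that point. The mean value theorem gives $|\nu(z)|\lesssim\theta_1^4|z_3|$, which covers the case $|z_3|\le1$. ∎

**Lemma 3.** *Let $\|u\|_2\le R$ and $Q=Q_N(u)$. Then, with $C=C(R)$,*
$$
\tfrac18Q-C(1+Q^2/N^2)\le E_N(u)\le C(1+Q).
$$

*Proof.* The quadratic part of $E_N$ lies between $Q/4$ and $5Q/2$. Splitting at $|\xi|=\lambda=(1+Q)^{1/2}$ and using Cauchy–Schwarz,
$$
W:=\sum_\xi\frac{|\hat u(\xi)|}{1+|\xi|/N}\lesssim\lambda^{1/2}R+\lambda^{-1/2}Q^{1/2}\lesssim(1+Q)^{1/4}.
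$$
Let $w$ be the projection of $u$ to the frequencies $|\xi|\le N$. At ordered points, (3) gives $|\sigma-\mathbf 1_{\{|z_1|\le1\}}|\lesssim\theta_1\theta_2\kappa$. Placing two factors in $\ell^2$ and the others in $\ell^1$, we get
$$
\Big|\Lambda_n(\sigma)-\int w^n\Big|\lesssim N^{-2}Q\,W^k\lesssim N^{-2}Q(1+Q).
$$
Since $Q\le N^2R^2$, this is both $O(1+Q)$ and $O(1+Q^2/N^2)$.

Finally, $|\int w^n|\lesssim R^2W^k\lesssim(1+Q)^{k/4}$. If $k=3$, this is at most $Q/8+C$. If $k=4$, it is $O(1+Q)$ and $\int w^n\ge0$. ∎

## 3. A counting inequality

We first count lattice points by the classical smoothing argument from the circle problem (compare [6]).

**Lemma 4.** *Let $p\ge1$ be an integer, $q\in\mathbb R$ and $H>0$. The number of triples of nonnegative integers with*
$$
a+b+c=p,\qquad |a^3+b^3+c^3-q|\le H
$$
*is $O(H/p+p^{4/5})$.*

*Proof.* We use a standard estimate. If a compact convex set $\mathcal C\subset\mathbb R^2$ has $C^2$ boundary with curvature at least $1/\varrho$, where $\varrho\ge1$, then
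$$
|\widehat{\mathbf 1_{\mathcal C}}(\zeta)|\lesssim\varrho^{1/2}|\zeta|^{-3/2}\qquad(|\zeta|\ge1). \tag{6}
$$
To see this, rotate so that $\zeta=(\lambda,0)$ with $\lambda\ge1$. By Green's formula, the left side is $\lambda^{-1}|\oint e^{-i\lambda y_1}dy_2|$. Cut the boundary where its slope is $\pm1$. On two arcs, $y_1$ is a function of $y_2$ with $|y_1''|\ge1/\varrho$, and van der Corput's lemma [13, Ch. VIII] bounds the integral by $O((\varrho/\lambda)^{1/2})$. On the other two, $dy_2/dy_1$ is monotone and bounded, and integration by parts gives $O(1/\lambda)$.

Now we count. The claim is trivial if $H>p^3$. Enlarging $H$ if necessary, we may assume $p^{9/5}\le H\le p^3$, and then also $|q|\le2p^3$. Put
$$
h=p^{3/5},\qquad \omega(t)=t^3+(h-t)_+^3,\qquad \Phi(a,b)=\omega(a)+\omega(b)+\omega(p-a-b).
$$
Then $\omega''(t)=6\max(t,h)$, and $|\omega(t)-t^3|\le H$ for $t\ge0$. Also $|\nabla\Phi|\lesssim p^2$ at distance $O(p)$ from the origin. Let $\eta=p^{-1/5}$, so that $\eta p^2\le H$. For a suitable absolute constant $C$, the disc of radius $\eta$ about each counted point $(a,b)$ lies in
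$$
\Omega=\{q-CH<\Phi\le q+CH\}.
$$

The Hessian of $\Phi$ is at least $6h$ everywhere. It is at least $p$ within distance $p/6$ of the minimum point $(p/3,p/3)$, where $\Phi>0$. In polar coordinates about that point, we therefore have $\partial_r\Phi\ge p\min(r,p/6)$. Thus $r\lesssim p$ and $\partial_r\Phi\gtrsim pr$ on $\Omega$. Integrating $r\,dr$ along rays gives $|\Omega|\lesssim H/p$.

The set $\Omega$ is the difference of two nested convex sets. Their boundaries have curvature at least $6h/|\nabla\Phi|\gtrsim p^{-7/5}$, unless the set is empty or a point. So (6) gives
$$
|\widehat{\mathbf 1_\Omega}(\zeta)|\lesssim p^{7/10}|\zeta|^{-3/2}\qquad(|\zeta|\ge1).
$$

Let $\psi\ge0$ be smooth, supported in the unit disc, with integral one. The function $\mathbf 1_\Omega*\eta^{-2}\psi(\cdot/\eta)$ is nonnegative and equals one at every counted point. By Poisson summation, the count is at most
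$$
\sum_{\zeta\in2\pi\mathbb Z^2}\widehat{\mathbf 1_\Omega}(\zeta)\hat\psi(\eta\zeta)\lesssim \frac Hp+p^{7/10}\eta^{-1/2}=\frac Hp+p^{4/5}.\qquad∎
$$

For a sequence $g$ on $\mathbb Z$, put $\|g\|_*=\sum_LL^{1/2}\|g\|_{\ell^2(S_L)}$. Note that $\|g\|_1\le\|g\|_*$.

**Lemma 5.** *Let $5\le d\le10$, $M\ge2$, $K\ge1$ and $H=KM$. Let $\Gamma_M$ be the set of ordered $\xi\in\mathbb Z^d$ with $\xi_1\in S_M$, and write $\alpha=\sum\xi_j^3$. For nonnegative sequences $g_j$,*
$$
\sum_{\xi\in\Gamma_M}\frac{\prod_jg_j(\xi_j)}{1+|\alpha|/H}
\lesssim(\log M)\Big(1+\frac KM\Big)^{1/2}(K+M^{4/5})^{1/2}\prod_{j\le5}\|g_j\|_2\prod_{j\ge6}\|g_j\|_* .
$$

*Proof.* We may assume that all $g_j$ are supported in $(-M,M)$. Given a group of two or three variables and $p,q\in\mathbb Z$, let $G(p,q)$ be the sum of $\prod g_j(\xi_j)$ over the tuples in that group satisfying
$$
\sum\xi_j=p,\qquad qH\le\sum\xi_j^3<(q+1)H .
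$$

*Pairs.* Restrict a pair $(a,b)$ by the condition $|a^2-b^2|\gtrsim M^2$. For fixed $p=a+b$, the derivative of $a^3+(p-a)^3$ is $3(a^2-b^2)=3p(2a-p)$. Thus $a$ lies in two half-lines on which this derivative has size $\gtrsim M^2$. Each $G(p,q)$ therefore has $O(1+H/M^2)$ terms, and Cauchy–Schwarz gives
$$
\|G\|_{\ell^2(\mathbb Z^2)}\lesssim(1+K/M)^{1/2}\prod\|g_j\|_2. \tag{7}
$$

*Triples.* If one variable of a triple is restricted to have size $\gtrsim M$, then
$$
\|G\|_{\ell^2(\mathbb Z^2)}\lesssim(K+M^{4/5})^{1/2}\prod\|g_j\|_2. \tag{8}
$$
To prove this, split each $g_j$ according to the sign of its argument. We have $\|G\|_2^2\le\sum\prod g_j(\xi_j)g_j(\xi_j')$, where the sum is over pairs of triples with
$$
\sum(\xi_j-\xi_j')=0,\qquad \Big|\sum(\xi_j^3-\xi_j'^3)\Big|\le H .
$$
For any one $j$, the substitution $(\xi_j,\xi_j')\mapsto(-\xi_j',-\xi_j)$ preserves these conditions and reflects $g_j$. So we may assume that all variables are nonnegative, and then $\sum\xi_j\sim M$. By Lemma 4, each triple has $O(K+M^{4/5})$ partners. The inequality $2XY\le X^2+Y^2$ now gives (8).

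*Two groups.* Choose two disjoint groups, with functions $G$ and $G'$, and fix the remaining variables. For some $p_0\in\mathbb Z$ and $q_0\in\mathbb R$, the sum over the two groups is at most a constant times
$$
\sum_{p,q,q'}\frac{G(p,q)\,G'(p_0-p,q')}{1+|q+q'+q_0|}\lesssim(\log M)\|G\|_2\|G'\|_2 .
$$
Here we used Schur's test and $|q|,|q'|\lesssim M^3$. The remaining variables are then summed in $\ell^1$. It remains to choose the groups. Recall that $|\xi_2|\gtrsim M$ on $\Gamma_M$.

*Case 1: $|\xi_5|\le\frac78|\xi_1|$.* Apply (7) to $(\xi_1,\xi_5)$ and (8) to $(\xi_2,\xi_3,\xi_4)$.

*Case 2: $|\xi_5|>\frac78|\xi_1|$.* Then $\xi_1+\dots+\xi_5$ is within $|\xi_1|/2$ of an odd multiple of $\xi_1$. Hence $d\ge6$ and $|\xi_6|\gtrsim M$. Apply (8) to $(\xi_1,\xi_5,\xi_6)$ and to $(\xi_2,\xi_3,\xi_4)$, and use
$$
(K+M^{4/5})^{1/2}\|g_6\|_{\ell^2(|\xi|\gtrsim M)}\lesssim(1+K/M)^{1/2}\|g_6\|_* .\qquad∎
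$$

## 4. Almost conservation

**Proposition 6.** *There is $\gamma=\gamma(k,s)\in(0,2-2s]$ with the following property. Let $u$ be a smooth solution with $\|u_0\|_2\le R$, and suppose that*
$$
Q_L(u(t))\le BL^{2-2s}\qquad\text{for all }L\ge N\text{ and }0\le t\le T. \tag{9}
$$
*Then*
$$
|E_N(u(T))-E_N(u_0)|\le C(R,B,s)\,(1+T)\,N^{2-2s-\gamma}.
$$

*Proof.* Fix a small $\varepsilon>0$. Implicit constants may depend on $R,B,s,\varepsilon$, but the constants $C$ in exponents are absolute. Put
$$
A=N^{1-s},\qquad K=A^{k/2},\qquad
\beta_L=\begin{cases}\min(1,A/L),&L\le N,\\ L^{-s},&L\ge N.\end{cases}
$$
Since $s\ge\frac12$ and $k\le4$, we have $K\le N$ and
$$
\beta_L\le1,\qquad \beta_L\le2\beta_{2L},\qquad \theta(L/N)\beta_L\le A/N,\qquad L^{1/2}\beta_L\le A^{1/2}. \tag{10}
$$

*Step 1: bounds at a fixed time.* Let $\Delta_Lg=g(\cdot+1/L)-g$. Its Fourier multiplier is $O(\theta(\xi/L))$, and has size $\gtrsim1$ on $S_L$ when $L\ge2$. Mass conservation, (9), and the inequality $Q_L\le Q_N$ for $L\le N$ give
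$$
\|\Delta_Lu\|_2+\|\hat u\|_{\ell^2(S_L)}\lesssim\beta_L. \tag{11}
$$
By Bernstein's inequality and (10), for each $2\le r<\infty$,
$$
\|u\|_r\lesssim\sum_LL^{1/2-1/r}\beta_L\lesssim_r A^{1/2}.
$$
Now take $1/r=1/2+\varepsilon$. For $L\ge2$, the Hausdorff–Young and Hölder inequalities give
$$
\|\widehat{u^{k+1}}\|_{\ell^2(S_L)}\lesssim L^\varepsilon\|\Delta_L(u^{k+1})\|_r
\lesssim L^\varepsilon\|u\|_{k/\varepsilon}^k\|\Delta_Lu\|_2\lesssim L^\varepsilon K\beta_L. \tag{12}
$$

*Step 2: short time intervals.* Integrate (4) over $[0,T]$. By symmetry it suffices to consider ordered $\xi$, and $\xi=0$ contributes nothing. Fix $M\ge2$ and consider the terms with $\xi\in\Gamma_M$. Put $H=KM$, and divide $[0,T]$ into at most $(1+T)H$ intervals $J$ of length at most $1/H$.

For one such $J$ and for $|\xi|<M$, set
$$
f_\xi(t)=e^{-it\xi^3}\hat u(t,\xi),\qquad c(\xi)=|f_\xi(\inf J)|+\int_J|f_\xi'|\,dt .
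$$
Put $c(\xi)=0$ for $|\xi|\ge M$. By (2), $|f_\xi'|=|\xi|\,|\widehat{u^{k+1}}(\xi)|$. So (11), (12) and Minkowski's inequality give
$$
\|c\|_{\ell^2(S_L)}\lesssim\beta_L+H^{-1}L^{1+\varepsilon}K\beta_L\lesssim M^\varepsilon\beta_L\qquad(L\le M).
$$
Write $X\lessapprox Y$ for $X\lesssim M^{C\varepsilon}Y$. Summing over $L\le M$ with (10), we find
$$
\|c\|_{\ell^2(|\xi|\ge M/18)}\lessapprox\beta_M,\qquad
\|\theta(\cdot/N)c\|_2\lessapprox A/N,\qquad
\|c\|_2\lessapprox1,\qquad \|c\|_*\lessapprox A^{1/2}. \tag{13}
$$

The supremum and the total variation of $\prod_jf_{\xi_j}$ on $J$ are both $O(\prod_jc(\xi_j))$. Estimating trivially if $|\alpha|\le H$, and integrating by parts otherwise, we obtain
$$
\Big|\int_J\prod_j\hat u(t,\xi_j)\,dt\Big|=\Big|\int_Je^{it\alpha}\prod_jf_{\xi_j}\,dt\Big|
\lesssim\frac1H\cdot\frac{\prod_jc(\xi_j)}{1+|\alpha|/H}. \tag{14}
$$
The factor $1/H$ compensates for the number of intervals.

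*Step 3: summation.* Use (5) and (14), bound $\theta_1$ by $\theta(M/N)$, and apply Lemma 5. For both terms of (4) take $g_1=g_2=c\,\mathbf 1_{\{|\xi|\ge M/18\}}$. This is allowed because $|\xi_2|\ge|\xi_1|/9$. Choose the other sequences as follows.

- For $\mu$, take $g_3=g_4=g_5=\theta(\cdot/N)c$ and $g_j=c$ for $j\ge6$. By (13), the prefactor $N^3$ and the factors with $j\ge3$ contribute
$$N^3(A/N)^3A^{(k-3)/2}=A^{(k+3)/2}.$$
- For $\nu$, take $g_3=\theta(\cdot/N)c$ and $g_j=c$ for $j\ge4$. The corresponding contribution is
$$N(A/N)A^{(2k-3)/2}=A^{(2k-1)/2}\le A^{(k+3)/2}.$$

The terms in $\Gamma_M$ therefore contribute in total
$$
\lessapprox(1+T)\,A^{(k+3)/2}\,\Big[\theta(M/N)^4\beta_M^2\,(1+K/M)^{1/2}\Big]\,(K^{1/2}+M^{2/5}).
$$
Since $K\le N$, the bracket is $O((M/N)^{3/2}N^{-2s})$ for $M\le N$ and $O(M^{-2s})$ for $M\ge N$. As $2s>2/5$, the sum over $M$ is controlled by geometric series on both sides of $M=N$. Thus
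$$
|E_N(u(T))-E_N(u_0)|\lesssim(1+T)\,N^{C\varepsilon-2s}A^{(k+3)/2}\big(A^{k/4}+N^{2/5}\big).
$$
The right side equals $(1+T)N^{2-2s+C\varepsilon}$ times
$$
\begin{cases}N^{(7-15s)/4}+N^{(7-15s)/5},&k=3,\\[2pt] N^{(5-9s)/2}+N^{(19-35s)/10},&k=4.\end{cases}
$$
These exponents are negative in the range of the theorem, because $\frac12>\frac7{15}$ and $\frac59>\frac{19}{35}$. Taking $\varepsilon$ small completes the proof. ∎

## 5. Proof of the theorem

Let $u$ be a smooth solution with $\|u_0\|_{H^s}\le R$, and let $T>0$. For a number $N_0$ to be chosen, put
$$
X(t)=\sup_{N\ge N_0}N^{2s-2}Q_N(u(t)).
$$
Since $N^{2s-2}\min(\xi^2,N^2)\le|\xi|^{2s}$, the quantity $X^{1/2}$ is a seminorm of $u(t)$ dominated by the $H^s$ norm. So $X$ is continuous and $X(0)\le R^2$.

Suppose that $X\le B$ on $[0,t]$, where $t\le T$. For $N\ge N_0$ we have $Q_N(u(t))^2/N^2\le B^2$, because $s\ge\frac12$. Lemma 3 and Proposition 6 then give
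$$
N^{2s-2}Q_N(u(t))\le C_0N^{2s-2}Q_N(u_0)+C_1(1+T)N^{-\gamma}\qquad(N\ge N_0). \tag{15}
$$
Here $C_0\ge1$ depends only on $R$, and $C_1$ depends only on $R,B,s$.

Choose $B=4C_0R^2$. Then choose the least dyadic $N_0$ with $C_1(1+T)N_0^{-\gamma}\le B/4$. Now (15) improves $X(t)\le B$ to $X(t)\le B/2$. By continuity, $X\le B$ and (15) hold on all of $[0,T]$.

Since $0<s<1$, we have $\sum_NN^{2s-2}Q_N(u_0)\lesssim\|u_0\|_{H^s}^2$. Using mass conservation for the low frequencies and summing (15), we obtain
$$
\|u(t)\|_{H^s}^2\lesssim N_0^{2s}R^2+\sum_{N\ge N_0}N^{2s-2}Q_N(u(t))\le C(R,s)\,(1+T)^{2s/\gamma} \tag{16}
$$
for $0\le t\le T$. The symmetry $u(t,x)\mapsto u(-t,-x)$ gives the same bound for negative times.

Finally, let $u_0\in H^s$ be arbitrary, and let $u^{(j)}$ be the global smooth solutions whose data are the Fourier truncations of $u_0$. By (16), their $H^s$ norms on $[-T,T]$ are bounded by a single number $R'$. Apply (L) with radius $R'$ on consecutive intervals of length $\tau$. On each interval, $u^{(j)}$ converges in $C_tH^s$ to the solution with data $u_0$, which therefore has norm at most $R'$ and continues to the next interval. After finitely many steps, the solution exists on $[-T,T]$. Uniqueness and continuous dependence follow from (L) on the same intervals. Since $T$ is arbitrary, the theorem is proved. ∎
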